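\documentclass[12pt,notitlepage]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Exchange with Private Values:\\ Empty Incentive Compatible Cores at Every Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents who pool their endowments before learning their needs must rely on one another's reports. An arrangement is in the ex ante incentive compatible core if no coalition prefers a truthful mechanism of its own. With independent private values, this core is known to be nonempty when utility is linear, or when it is quasi-linear and transfers are unbounded. We show that private values alone are not enough, even if coalitions can use lotteries. The core is empty in an economy with three identical agents, three goods, two equally likely types, and concave utilities, and it stays empty for all nearby utilities. More generally, every zero-normalized, strictly superadditive game with side payments is generated by an economy with independent private values and two types per agent. Thus, up to closure, superadditivity replaces the total balancedness that characterizes market games under complete information. Finally, large numbers do not restore existence: we construct an economy with five goods whose every replica has an empty core.
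\end{abstract}

\section{Introduction}

Mutual insurers, credit cooperatives, and informal risk pools are formed before their members know what they will need. Later, each member learns his own circumstances and the pool reallocates resources on the basis of what he says. Such an arrangement must make truthful reports worthwhile. It must also be attractive enough that no group of members prefers to form a smaller pool.

Under complete information, convex preferences ensure that the second requirement can be met \citep{scarf}. The reason is that the trades of overlapping coalitions can be averaged into a feasible trade for the whole economy. Under private information, an average of truthful mechanisms need not be truthful. \citet{fmv} show that the \emph{ex ante incentive compatible core} can then be empty, even when coalitions may randomize.

In their example, one agent's information enters other agents' utilities. The benchmark case in mechanism design is instead that of \emph{independent private values}, in which each agent learns only his own preferences. For that case the known results are positive, but they assume linear utility, quasi-linear utility with unbounded transfers, or resource constraints that hold only on average. To our knowledge, it has remained open whether private values and concave utilities suffice for a nonempty core when lotteries are allowed and resource constraints must actually be met.

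This paper shows that they do not. Our first main result determines, up to closure, the games with side payments that such economies can generate. Every generated game is superadditive, and every zero-normalized, strictly superadditive game is generated exactly by an economy with two types per agent (Theorem~\ref{thm:games}). Under complete information, by comparison, market games are exactly the totally balanced games \citep{ss}. One consequence is that the core can be far from nonempty: with $n$ agents, every individually rational arrangement may be blocked by a coalition that multiplies all its members' gains by $\sqrt n/4$.

The economic force is simple. An agent would like to move cash toward the state in which he needs it most, but he can do so only if he can show that he is in that state. He shows it by accepting a swap of goods that is harmless to a needy type and painful to the other type. Concavity allows a small swap to be painless for both. Proof of need is therefore indivisible, although every good is divisible.

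\paragraph{Large Economy Results.} Our second main result is an economy whose core is empty in \emph{every} replica (Theorem~\ref{thm:replicas}). \citet{fhm} extend the theorem of \citet{ds} to independent private values when resource constraints hold on average. With exact resource constraints, there may be no core allocation to converge, along any subsequence of replicas.

\paragraph{Technical Contributions.} We introduce a class of \emph{test economies} in which the mechanism design problem of every coalition can be solved exactly. One multiplier on each agent's incentive constraint bounds a coalition's gains, over all random mechanisms, by the expected value of a packing problem. A mechanism with balanced payments attains the bound. For Theorem~\ref{thm:games}, we choose the packing weights by induction on coalition size. For Theorem~\ref{thm:replicas}, we combine two packing problems whose best population sizes eventually never coincide.

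\paragraph{Related Literature.} \citet{survey} and \citet{fs} survey cores with incentive constraints. \citet{ii} prove nonemptiness for linear utilities. \citet{vohra} and \citet{allen} give empty-core examples for deterministic mechanisms. \citet{fm} study random mechanisms and prove nonemptiness under average feasibility, in the spirit of \citet{pt}.

The closest paper is \citet{fmv}. For quasi-linear economies, they prove nonemptiness under several conditions, including independent private values, and they give the example mentioned above. \citet{kv} show that emptiness can be robust. Our examples differ in having private values. We also characterize the attainable games and obtain emptiness in all replicas.

Several ingredients of our proofs are familiar. Screening claimants through the goods they are willing to accept is the idea of \citet{nz}. We balance payments as in \citet{agv}. That leftover players can empty the core of a large game is known from \citet{shubik} and \citet{kw}, who take the indivisibility as given. Here it arises from incentive constraints.

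\paragraph{Roadmap.} Section~\ref{sec:finite} presents the model and the characterization. Section~\ref{sec:replicas} treats replicas. Section~\ref{sec:robust} extends the three-agent example to smooth preferences and bounded transfers. Section~\ref{sec:conclusion} closes with open questions.

\section{Finite Economies}\label{sec:finite}

Section~\ref{sec:model} defines the core and Section~\ref{sec:games} states the results. Section~\ref{sec:overview} describes the construction. Appendix~\ref{app:finite} contains the proofs.

\subsection{Model}\label{sec:model}

An \emph{economy} has a finite set $N$ of agents and $\ell$ divisible goods. Agent $i$ has an endowment $e_i\in\R_+^\ell$ and privately observes a type $\theta_i$ in a finite set $\Theta_i$. Types are independent, and endowments do not depend on them. His von Neumann--Morgenstern utility $u_i(x_i,\theta_i)$ depends only on his own bundle $x_i\in\R_+^\ell$ and his own type. It is continuous, concave, and nondecreasing in $x_i$.

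\subsubsection{Mechanisms}

A coalition $T\subseteq N$ can choose any allocation in
\[
X_T:=\Big\{(x_i)_{i\in T}\in(\R_+^\ell)^T:\ \sum_{i\in T}x_i\le\sum_{i\in T}e_i\Big\}.
\]
A \emph{mechanism} for $T$ assigns a Borel probability measure on $X_T$ to each profile of its members' reports. Let $U_i(\theta_i'\mid\theta_i)$ be the expected utility of type $\theta_i$ when he reports $\theta_i'$ and the others are truthful. The mechanism is \emph{incentive compatible} if
\begin{equation}\label{eq:IC}\tag{IC}
U_i(\theta_i\mid\theta_i)\ge U_i(\theta_i'\mid\theta_i)
\quad\text{for all }i\in T\text{ and }\theta_i,\theta_i'\in\Theta_i.
\end{equation}
Agent $i$'s \emph{gain} from the mechanism is
\[
G_i:=\E[U_i(\theta_i\mid\theta_i)]-\E[u_i(e_i,\theta_i)].
\]
Let $V(T)\subseteq\R^T$ be the set of gain vectors of incentive compatible mechanisms for $T$. It contains $0$, because the coalition can decline to trade.

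\subsubsection{The Core}

Coalition $T$ \emph{blocks} $G\in V(N)$ if some $G'\in V(T)$ satisfies $G_i'>G_i$ for all $i\in T$. The \emph{ex ante incentive compatible core}, or simply the \emph{core}, consists of the vectors in $V(N)$ that no nonempty coalition blocks.

\subsubsection{Discussion of Assumptions}

\paragraph{Lotteries.} Randomization makes every set $V(T)$ convex. Our upper bounds apply to all random mechanisms, and the mechanisms that attain them can be taken to be deterministic. Both theorems therefore hold with or without lotteries.

\paragraph{Feasibility.} Every outcome of a lottery must be feasible. A coalition has no outside insurer to cover a shortage in one draw with a surplus from another.

\paragraph{Private Values.} No agent cares about, or can predict, another's type. The set $V(T)$ thus does not depend on what outsiders know or do.

\subsection{Generated Games}\label{sec:games}

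We begin with the smallest of our examples. Throughout, $z^+:=\max\{z,0\}$.

\begin{example}[Three Identical Agents]\label{ex:three}
There are three agents and three goods: cash $m$, an input $g$, and a token $h$. Each agent owns $(m,g,h)=(6,\frac12,1)$. His type is $H$ or $L$ with equal probability, and
\[
u(m,g,h,H)=\tfrac32m-2(1-h-g)^+,
\qquad
u(m,g,h,L)=\tfrac12m-(1-2h)^+.
\]
Type $H$ needs cash more, and he can replace his token with a unit of the input. Type $L$ has no use for the input and needs half a token.

Two agents can use the following mechanism. An agent who reports $L$ pays $3/2$ to the other. Among those who report $H$, if any, one is chosen at random and \emph{tested}: he swaps his token for his partner's input. A false report of $H$ saves type $L$ cash worth $3/4$ and costs him one unit of utility with probability $3/4$. Type $H$ does not mind the test. The mechanism is therefore incentive compatible, and each agent gains $3/8$.

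Three agents hold $3/2$ units of the input, which still pays for only one test. We show that their gains total at most $7/8$ under any incentive compatible mechanism. Some pair then receives at most $7/12$, whereas it can divide $3/4$ freely on its own. The core is empty.
\end{example}

The example shows where the usual averaging argument fails. Run the three pair mechanisms at half scale, with independent draws. The result is feasible, and a report of $H$ still saves $3/2$ in cash. But the claimant now loses more than half his token only if both of his pairs test him. This has probability $9/16<3/4$, so type $L$ lies.

Coalitions in the example can divide a fixed total among their members, as in a game with side payments. We now make this precise. A \emph{game} is a function $v:2^N\to\R$ with $v(\varnothing)=0$. All our games are zero-normalized: $v(\{i\})=0$ for every $i$. A game is \emph{superadditive} if $v(S\cup T)\ge v(S)+v(T)$ for all disjoint nonempty $S$ and $T$. It is \emph{strictly superadditive} if these inequalities are strict.

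\begin{definition}[Generated Game]\label{def:generate}
An economy generates the game $v$ if, for every nonempty $T\subseteq N$,
\[
\Big\{G\in\R_+^T:\sum_{i\in T}G_i=v(T)\Big\}
\subseteq V(T)\subseteq
\Big\{G\in\R^T:\sum_{i\in T}G_i\le v(T)\Big\}.
\]
\end{definition}

In that case the core of the economy equals the core of $v$ (Lemma~\ref{lem:core}).

\begin{theorem}[Games of Private-Values Economies]\label{thm:games}
Every game generated by an economy is superadditive. Conversely, every strictly superadditive game is generated by an economy in which each agent has two types and piecewise linear utility.
\end{theorem}

Adding $\varepsilon(|T|^2-|T|)$ to a superadditive game makes it strictly superadditive. The closure of the set of generated games is therefore exactly the set of superadditive games. In particular, no approximation of the core by a constant factor can be guaranteed.

\begin{proposition}[Large Gains from Blocking]\label{prop:gap}
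For every integer $q\ge2$, there is an economy with $q^2$ agents in which, for every nonnegative $G\in V(N)$, some coalition $T$ has a vector $G'\in V(T)$ with $G_i'>(q/4)G_i$ for all $i\in T$.
\end{proposition}

The square root of the number of players is the largest order possible for superadditive games \citep{cos}.

\subsection{Proof Overview}\label{sec:overview}

\paragraph{Test Economies.} The goods of a \emph{test economy} are cash $m$, inputs $(g_j)_{j\in J}$, and tokens $(h_a)_{a\in A}$, where $J$ and $A$ are finite. Token $a$ has a weight $w_a\ge0$ and a set $J_a\subseteq J$ of inputs that together replace it. Agent $i$ owns $M$ units of cash, $\omega_{ij}$ units of input $j$, and one unit of each token in a set $A_i\subseteq A$. His type is $L$ with probability $\delta\in(0,1)$ and $H$ otherwise.

For a bundle $x=(m,g,h)$, let $d_a:=(1-h_a)^+$ be the shortfall of token $a$. Write $\phi(d):=(2d-1)^+$, and define
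\[
P_i(x):=\sum_{a\in A_i}w_a\phi(d_a),
\qquad
R_i(x):=\sum_{j\in J}\Big(\sum_{a\in A_i:\,j\in J_a}d_a-g_j\Big)^+.
\]
Thus $P_i$ measures large shortfalls, and $R_i$ measures shortfalls that inputs do not cover. For a constant $K\ge0$, utilities are
\begin{equation}\label{eq:utility}
u_i(x,H):=\frac{1-\delta/2}{1-\delta}\,m-KR_i(x),
\qquad
u_i(x,L):=\frac m2-\frac{1-\delta}{\delta}\,P_i(x).
\end{equation}
Both $P_i$ and $R_i$ are convex, nonincreasing, and piecewise linear, so these utilities satisfy our assumptions. The expected marginal utility of cash is one, and the endowment yields expected utility $M$.

\paragraph{The Testing Problem.} Fix a coalition $T$ and a type profile $\theta$. Let $T_H$ be the set of members with type $H$. A \emph{test plan} $d$ specifies $d_{ia}\in[0,1]$ for each $i\in T_H$ and $a\in A_i$. Its value and its excess demand for inputs are
\[
\Phi(d):=\sum_{i\in T_H}\sum_{a\in A_i}w_a\phi(d_{ia}),
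\qquad
D(d):=\sum_{j\in J}\Big(\sum_{i\in T_H}\ \sum_{a\in A_i:\,j\in J_a}d_{ia}-\sum_{i\in T}\omega_{ij}\Big)^+.
\]
The \emph{testing problem} is
\begin{equation}\label{eq:TP}\tag{TP}
Q_T(\theta):=\max\{\Phi(d):D(d)=0\}.
\end{equation}
We will choose $K$ to be an exact penalty for this problem, meaning that
\begin{equation}\label{eq:EP}\tag{EP}
\Phi(d)-KD(d)\le Q_T(\theta)
\quad\text{for all }T,\ \theta,\text{ and test plans }d.
\end{equation}

\begin{proposition}[Value of a Coalition]\label{prop:value}
Let $W:=\max_i\sum_{a\in A_i}w_a$. Suppose a test economy satisfies \eqref{eq:EP}, $M\ge3W/\delta$, and $Q_{\{i\}}\equiv0$ for every $i$. Then it generates the game
\[
v(T)=\E[Q_T(\theta)].
\]
\end{proposition}

For the upper bound, we attach the multiplier $\delta$ to the incentive constraint of each type $L$. This bounds an agent's gain from insurance by the expected value of the tests he takes. For the lower bound, we solve \eqref{eq:TP} at every reported profile and make that constraint bind.

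\paragraph{Choosing the Weights.} To prove Theorem~\ref{thm:games}, we give each agent one unit of his own input. For each coalition $S$ of two or more agents, we create a token that only the inputs of all members of $S$ can replace. A test has value only above half scale, so two overlapping coalitions cannot both run valuable tests. Problem \eqref{eq:TP} then selects disjoint coalitions whose token holders have type $H$. When $\delta$ is small, strict superadditivity leaves room to set the weights one at a time so that $\E[Q_T]=v(T)$.

\section{Replica Economies}\label{sec:replicas}

We now ask whether the core becomes nonempty once an economy is large enough. The proofs are in Appendix~\ref{app:replicas}.

\subsection{Model}

The \emph{$r$-fold replica} of an economy contains $r$ copies of each agent. Copies have the same endowment, utility function, and type distribution, and all types are drawn independently.

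We use a test economy $\mathcal E(n)$ with two classes $k\in\{1,2\}$ of $n$ agents each. Each class has its own input and its own token, and cash is common to both. An agent in class $k$ owns $6$ units of cash, one token of his class, and $\sigma_k$ units of the input of his class, where
\[
\sigma_1:=\frac{3-\sqrt5}{2}\approx0.382,
\qquad
\sigma_2:=\frac1{\sqrt5}\approx0.447.
\]
His types and his utility over these three goods are as in Example~\ref{ex:three}. He does not value the other two goods.

\subsection{Empty Cores}

\begin{theorem}[Emptiness in Every Replica]\label{thm:replicas}
There is an integer $n_0$ such that $\mathcal E(n)$ has an empty core for every $n\ge n_0$. In particular, the $r$-fold replica of $\mathcal E(n_0)$ has an empty core for every $r\ge1$.
\end{theorem}

The theorem concerns the exact core. In $\mathcal E(n)$, equal division within each class becomes unblocked after an outside subsidy of order $1/n$ per agent; this follows from \eqref{eq:approx} below. There is thus no conflict with the existence of approximate cores in large games \citep{wooders}.

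\subsection{Proof Sketch}

\paragraph{Unused Input.} Let $\|t\|$ be the distance from $t$ to the nearest integer. A group of $s$ agents in class $k$ owns $s\sigma_k$ units of input. Since $\sigma_k<1/2$, a large group almost always has enough members of type $H$ to use it. Its value is therefore $s\sigma_k-\|s\sigma_k\|$, up to an exponentially small error.

\paragraph{Two Incompatible Requirements.} The core can be nonempty only if, in both classes, the whole class achieves at least the per capita value of each of its subgroups. Then $n$ must be a good denominator for approximating both $\sigma_1$ and $\sigma_2$. Together these requirements produce an integer $z$ for which $z^2-5n^2$ is a nonzero multiple of $20$ and is smaller than $11$ in absolute value. This is impossible.

\section{Smooth Preferences and Bounded Transfers}\label{sec:robust}

The utilities in Example~\ref{ex:three} have kinks and flat regions. Neither feature is needed. Consider any economy with the same agents, type distributions, and endowments of $(m,g,h)$. It may contain additional goods, whose consumption we denote by $y$. Call it a \emph{perturbation} of the example if its utilities $\tilde u_i$ satisfy
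\[
|\tilde u_i(x,y,\theta_i)-u(x,\theta_i)|\le\frac1{100}
\]
for every agent, both types, and every bundle $(x,y)$ that does not exceed the aggregate endowment.

\begin{proposition}[Robust Emptiness]\label{prop:robust}
Every perturbation of Example~\ref{ex:three} has an empty core.
\end{proposition}

The proof is in Appendix~\ref{app:robust}. Two perturbations are of interest. First, replace each $z^+$ in the example by $\varepsilon\log(1+e^{z/\varepsilon})$, and add $\varepsilon\log(1+c)$ for the consumption $c$ of each good. For small $\varepsilon>0$, this gives an empty core with strictly positive endowments and with utilities that are smooth, strictly increasing, and strictly concave.

Second, add a good $y$ that enters as $u(x,\theta_i)+y$, and give each agent $1/300$ units of it. The resulting economy is quasi-linear and has independent private values, but its core is empty. The positive result of \citet{fmv} therefore does not survive a nonnegativity constraint on money holdings.

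\section{Conclusions}\label{sec:conclusion}

Independent private values, concave utilities, and lotteries do not guarantee a nonempty ex ante incentive compatible core. Among games with side payments, they impose no restriction beyond superadditivity, up to closure. Emptiness can survive both perturbation and replication. Its source is that the trades which make a claim credible may work only at a large enough scale.

We have not determined which games on the boundary of the superadditive cone are generated exactly, or which games without side payments can arise. Our examples also leave open the corresponding question for coalitions formed after types are known, since their gains come from insurance agreed beforehand.

\clearpage
\appendix
\begin{center}\Large\bfseries Appendix\end{center}

\section{Proofs for Finite Economies}\label{app:finite}

\subsection{Generated Games and the Core}

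\begin{lemma}\label{lem:core}
If an economy generates $v$, then $v$ is superadditive and the core of the economy is
\[
\Big\{G\in\R^N:\ \sum_{i\in N}G_i=v(N)\ \text{ and }\ \sum_{i\in T}G_i\ge v(T)\text{ for all }T\subseteq N\Big\}.
\]
\end{lemma}

\begin{proof}
Since $0\in V(T)$, we have $v(T)\ge0$, so each coalition has an incentive compatible mechanism with total gain $v(T)$. Disjoint coalitions can run these mechanisms side by side. This changes no member's interim utilities, which proves superadditivity.

Let $G$ be in the core. Single agents can obtain zero, so $G\ge0$. If $\sum_{i\in T}G_i<v(T)$, divide the difference equally among the members of $T$. The resulting vector lies in $V(T)$ and blocks $G$. Hence all the displayed inequalities hold. The upper bound in Definition~\ref{def:generate} gives equality for $N$.

Conversely, a vector in the displayed set is nonnegative and so belongs to $V(N)$. A coalition $T$ that blocked it would obtain a total above $v(T)$, which is impossible.
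\end{proof}

\subsection{Proof of Proposition~\ref{prop:value}}

Fix a coalition $T$ and a mechanism for it. Let $m_i^H$ and $m_i^L$ be agent $i$'s expected cash after each report. Let $P_i^H$ and $P_i^L$ be the corresponding expectations of $P_i(x_i)$. By independence, these quantities do not depend on his true type. Under truthful reporting, his expected utility from cash is
\[
\Big(1-\frac\delta2\Big)m_i^H+\frac\delta2m_i^L
=\E[m_i]+\frac\delta2(m_i^H-m_i^L).
\]
It follows from \eqref{eq:utility} that
\begin{equation}\label{eq:gain}
G_i=\E[m_i]-M+\frac\delta2(m_i^H-m_i^L)
-K\,\E\big[\one_{\{\theta_i=H\}}R_i(x_i)\big]-(1-\delta)P_i^L.
\end{equation}

\paragraph{Upper Bound.} Let $\Delta_i:=U_i(H\mid L)-U_i(L\mid L)$ be type $L$'s gain from lying. By \eqref{eq:utility},
\[
\delta\Delta_i=\frac\delta2(m_i^H-m_i^L)-(1-\delta)(P_i^H-P_i^L).
\]
Substitute this into \eqref{eq:gain}. Since $P_i^L\ge0$ and $(1-\delta)P_i^H=\E[\one_{\{\theta_i=H\}}P_i(x_i)]$,
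\begin{equation}\label{eq:individual}
G_i\le\E[m_i]-M+\E\big[\one_{\{\theta_i=H\}}\big(P_i(x_i)-KR_i(x_i)\big)\big]+\delta\Delta_i.
\end{equation}

Now fix a profile $\theta$ and any $x\in X_T$. The shortfalls $d_{ia}=(1-h_{ia})^+$ of the agents in $T_H$ form a test plan $d$, and $\sum_{i\in T_H}P_i(x_i)=\Phi(d)$. The positive part is subadditive and $\sum_{i\in T_H}g_{ij}\le\sum_{i\in T}\omega_{ij}$, so $\sum_{i\in T_H}R_i(x_i)\ge D(d)$. By \eqref{eq:EP},
\[
\sum_{i\in T_H}\big(P_i(x_i)-KR_i(x_i)\big)\le Q_T(\theta).
\]
Feasibility also gives $\sum_{i\in T}m_i\le|T|M$. Summing \eqref{eq:individual} shows that every mechanism satisfies
\begin{equation}\label{eq:dual}
\sum_{i\in T}G_i\le\E[Q_T(\theta)]+\delta\sum_{i\in T}\Delta_i.
\end{equation}
Under \eqref{eq:IC}, each $\Delta_i$ is at most zero. This proves the second inclusion in Definition~\ref{def:generate}.

\paragraph{Attaining the Bound.} If $|T|=1$, no trade attains the bound. Let $|T|\ge2$, and fix $G^*\in\R_+^T$ with $\sum_{i\in T}G_i^*=\E[Q_T(\theta)]$.

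At each reported profile $\theta$, choose a solution $d(\theta)$ of \eqref{eq:TP}. An agent who reports $H$ keeps $1-d_{ia}(\theta)$ units of each token $a\in A_i$. He receives $\sum_{a\in A_i:\,j\in J_a}d_{ia}(\theta)$ units of input $j$. An agent who reports $L$ keeps his tokens and receives no inputs. This allocation is feasible because $D(d(\theta))=0$. It gives $R_i=0$ after either report and $P_i=0$ after report $L$.

Define
\[
\rho_i:=(1-\delta)P_i^H\in[0,W],
\qquad
b_i:=\frac{2\rho_i}{\delta},
\]
so that $\sum_{i\in T}\rho_i=\E[Q_T(\theta)]$. Allocate cash according to
\[
m_i(\theta):=M+G_i^*-\rho_i-b_i\big(\one_{\{\theta_i=L\}}-\delta\big)
+\frac1{|T|-1}\sum_{k\in T\setminus\{i\}}b_k\big(\one_{\{\theta_k=L\}}-\delta\big).
\]
These amounts sum to $|T|M$ at every profile. They are nonnegative, since
\[
m_i(\theta)\ge M-W-(1-\delta)\frac{2W}\delta-\delta\,\frac{2W}\delta\ge M-\frac{3W}\delta.
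\]

Reporting $H$ instead of $L$ raises agent $i$'s cash by exactly $b_i\ge0$. Type $H$ never incurs a penalty, so he reports truthfully. For type $L$,
\[
\Delta_i=\frac{b_i}2-\frac{1-\delta}{\delta}P_i^H=0.
\]
The mechanism thus satisfies \eqref{eq:IC}. Finally, $\E[m_i]=M+G_i^*-\rho_i$, and \eqref{eq:gain} gives $G_i=G_i^*-\rho_i+\delta b_i/2=G_i^*$. \qed

\subsection{Proof of Theorem~\ref{thm:games}}

The first assertion is part of Lemma~\ref{lem:core}. For the second, let $v$ be a strictly superadditive game on $N=\{1,\dots,n\}$.

\paragraph{The Economy.} Let $J=N$. Agent $i$ owns one unit of input $i$ and no other input. Let $A$ be the set of coalitions with at least two members, and set
\[
J_S:=S,\qquad A_i:=\{S\in A:\min S=i\}.
\]
We choose $\delta$ and the weights below. Given these, set $K:=2\sum_{S\in A}w_S$ and $M:=3W/\delta$. Each token has a single owner, so we write $d_S$ for its coordinate in a test plan.

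\paragraph{Solving the Testing Problem.} Given $T$ and $\theta$, call $S\in A$ \emph{active} if $S\subseteq T$ and $\theta_{\min S}=H$. We claim that
\begin{equation}\label{eq:packing}
Q_T(\theta)=\max\Big\{\sum_{S\in\mathcal F}w_S:\ \mathcal F\text{ is a family of pairwise disjoint active sets}\Big\}.
\end{equation}
The indicator of such a family is a test plan with no excess demand, which gives one inequality. For the other, suppose $D(d)=0$. Then $d_S>0$ only if $S$ is active, because $T$ owns none of input $j$ when $j\notin T$. The sets with $d_S>1/2$ are pairwise disjoint, because there is only one unit of each input. Only these sets contribute to $\Phi(d)$, and each contributes at most $w_S$. This proves \eqref{eq:packing}. In particular, $Q_{\{i\}}\equiv0$.

\paragraph{Exact Penalty.} Take any test plan $d$, and let $d'_S:=(d_S-D(d))^+$. Fix an input $j$. If $d'_S>0$ for some $S\ni j$, then
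\[
\sum_{S\ni j}d'_S\le\sum_{S\ni j}d_S-D(d)\le\one_{\{j\in T\}}.
\]
Otherwise $d'$ uses none of input $j$. Hence $D(d')=0$. Since $\phi$ is $2$-Lipschitz,
\[
\Phi(d)\le\Phi(d')+2D(d)\sum_{S\in A}w_S\le Q_T(\theta)+KD(d).
\]
This is \eqref{eq:EP}.

\paragraph{Choosing the Weights.} For $T\in A$, let $v^-(T)$ be the largest value of $\sum_{S\in\mathcal F}v(S)$ over families $\mathcal F$ of pairwise disjoint proper subsets of $T$. Adding singletons turns such a family into a partition of $T$ with at least two parts and the same total. Strict superadditivity therefore gives $0\le v^-(T)<v(T)$. Choose $\delta\in(0,1)$ such that
\[
v^-(T)\le(1-\delta)v(T)\quad\text{for all }T\in A.
\]

By induction on $|T|$, we construct weights satisfying
\begin{equation}\label{eq:weights}
0\le w_T\le\frac{v(T)}{1-\delta}
\qquad\text{and}\qquad
\E[Q_T(\theta)]=v(T).
\end{equation}
By \eqref{eq:packing}, $Q_T$ depends only on the weights of subsets of $T$, so later choices do not affect it. Suppose the weights of all proper subsets of $T$ have been chosen. Let $\pi(\theta)$ be the maximum in \eqref{eq:packing} over families that do not contain $T$ itself. The induction hypothesis gives
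\[
\pi(\theta)\le\frac{v^-(T)}{1-\delta}\le v(T).
\]
Moreover,
\[
\E[Q_T(\theta)]=\E\big[\max\big\{w_T\one_{\{\theta_{\min T}=H\}},\,\pi(\theta)\big\}\big].
\]
The right-hand side is continuous in $w_T$. It is at most $v(T)$ when $w_T=0$, and at least $v(T)$ when $w_T=v(T)/(1-\delta)$. Some intermediate weight satisfies \eqref{eq:weights}.

By Proposition~\ref{prop:value}, the resulting economy generates $v$. \qed

\subsection{Proof of Proposition~\ref{prop:gap}}

Arrange $n=q^2$ agents in a $q\times q$ grid. A \emph{cross} is the union of a row and a column. Define
\[
v(T):=\one_{\{T\text{ contains a cross}\}}+\frac{|T|^2-|T|}{n^2}.
\]
Any two crosses intersect, so the first term is superadditive. The second term is strictly superadditive. By Theorem~\ref{thm:games}, some economy generates $v$.

Let $G\in V(N)$ be nonnegative. Its total is at most $v(N)<2$. Each agent lies in $2q-1$ of the $q^2$ crosses, so some cross $T$ satisfies $\sum_{i\in T}G_i<4/q$. Hence $(q/4)\sum_{i\in T}G_i<1\le v(T)$. Give each member $(q/4)G_i$ and an equal share of the remainder of $v(T)$. The resulting vector lies in $V(T)$. \qed

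\subsection{One Input, and Verification of Example~\ref{ex:three}}

For $t\ge0$, let $f(t):=t-\|t\|$, where $\|t\|$ is the distance to the nearest integer. Equivalently, $f(t)=\lfloor t\rfloor+\phi(t-\lfloor t\rfloor)$. This function is nondecreasing and $2$-Lipschitz.

\begin{lemma}\label{lem:one}
For every integer $b\ge0$, every $t\ge0$, and every $d\in[0,1]^b$,
\[
\sum_{i=1}^b\phi(d_i)\le\min\{b,f(t)\}+2\Big(\sum_{i=1}^bd_i-t\Big)^+.
\]
Some $d$ with $\sum_id_i\le t$ satisfies $\sum_i\phi(d_i)=\min\{b,f(t)\}$.
\end{lemma}

\begin{proof}
Let $s:=\sum_id_i$, and let $p$ be the number of coordinates above $1/2$. Then
\[
\sum_i\phi(d_i)\le\min\{p,\,2s-p\}=s-|s-p|\le f(s).
\]
The sum is also at most $b$. Since $f(s)\le f(t)+2(s-t)^+$, the inequality follows.

If $t\ge b$, set every coordinate equal to one. Otherwise, set $\lfloor t\rfloor$ coordinates equal to one, another equal to $t-\lfloor t\rfloor$, and the rest equal to zero. These choices attain $\min\{b,f(t)\}$.
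\end{proof}

Example~\ref{ex:three} is a test economy with one input, one token of weight one, $\delta=1/2$, $K=2$, and $M=6$. Lemma~\ref{lem:one} gives \eqref{eq:EP} and
\[
Q_T(\theta)=\min\{|T_H|,\,f(|T|/2)\}.
\]
We have $f(1/2)=0$ and $f(1)=f(3/2)=1$. By Proposition~\ref{prop:value}, each pair has value $3/4$ and the three agents together have value $7/8$. A core vector would satisfy all three pair inequalities, whose sum requires $2\cdot\frac78\ge3\cdot\frac34$. This is false, so the core is empty.

\section{Proofs for Replica Economies}\label{app:replicas}

\subsection{Values of Coalitions}

The economy $\mathcal E(n)$ is a test economy with token weights equal to one, $\delta=1/2$, $K=2$, and $M=6$. Both $\Phi$ and $D$ are sums of one term for each class. Applying Lemma~\ref{lem:one} to each class solves \eqref{eq:TP} and gives \eqref{eq:EP}. Single agents have value zero because $\sigma_k<1/2$.

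By Proposition~\ref{prop:value}, a coalition with $s_k$ agents from class $k$ has value $v_1(s_1)+v_2(s_2)$, where
\[
v_k(s):=\E\big[\min\{B_s,f(s\sigma_k)\}\big],
\qquad
B_s\sim\operatorname{Binomial}(s,1/2).
\]
Let $\gamma:=2(1/2-\sigma_2)^2>0$. Hoeffding's inequality gives $\Pr(B_s<s\sigma_k)\le e^{-\gamma s}$ for both classes. Since $0\le f(s\sigma_k)\le s\sigma_k\le s$, we obtain, for $s\ge1$,
\begin{equation}\label{eq:approx}
\sigma_k-\frac{\|s\sigma_k\|}{s}-e^{-\gamma s}
\le\frac{v_k(s)}s
\le\sigma_k-\frac{\|s\sigma_k\|}{s}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:replicas}}

Suppose that $\mathcal E(n)$ has a nonempty core for infinitely many $n$. All limits below are taken along these values of $n$.

\paragraph{A Necessary Condition.} By Lemma~\ref{lem:core}, a core vector gives class $k$ at least $v_k(n)$ in total. These two amounts exhaust the value of the grand coalition, so each class receives exactly $v_k(n)$. The $s$ members of class $k$ with the lowest gains receive at most $(s/n)v_k(n)$. They must receive at least $v_k(s)$. Thus $v_k(s)/s\le v_k(n)/n$, and \eqref{eq:approx} yields
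\begin{equation}\label{eq:record}
\frac{\|n\sigma_k\|}{n}\le\frac{\|s\sigma_k\|}{s}+e^{-\gamma s}
\quad\text{for }k\in\{1,2\}\text{ and }1\le s\le n.
\end{equation}

\paragraph{The First Class.} Let $\tau:=(1+\sqrt5)/2$, so that $\sigma_1=2-\tau$. The Fibonacci numbers satisfy
\[
|F_{l+1}-\tau F_l|=\tau^{-l}
\qquad\text{and}\qquad
F_l/\tau^l\longrightarrow1/\sqrt5.
\]
Choose $l$ with $F_l\le n<F_{l+1}$. Then $F_l>n/2$ and $\|F_l\sigma_1\|\le\tau^{-l}$. Apply \eqref{eq:record} with $s=F_l$ and multiply by $n^2$ to get
\begin{equation}\label{eq:first}
n\|n\sigma_1\|
\le\frac{F_{l+1}^2\tau^{-l}}{F_l}+n^2e^{-\gamma n/2}
\longrightarrow\frac{\tau^2}{\sqrt5}.
\end{equation}

\paragraph{The Second Class.} Fix $\varepsilon>0$. The multiples of the irrational number $\sigma_2$ are equidistributed modulo one. Hence, for all large $n$, some integer $s\in[n/2,n]$ satisfies $\|s\sigma_2\|<\varepsilon$. By \eqref{eq:record},
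\[
\|n\sigma_2\|\le2\varepsilon+ne^{-\gamma n/2}.
\]
Since $\varepsilon$ was arbitrary, $\|n\sigma_2\|\longrightarrow0$.

\paragraph{The Contradiction.} Write $n\sigma_k=p_k+\varepsilon_k$, where $p_k$ is the nearest integer. Both $\varepsilon_1$ and $\varepsilon_2$ tend to zero. The definitions of $\sigma_1$ and $\sigma_2$ give
\[
n\sqrt5=3n-2p_1-2\varepsilon_1=5p_2+5\varepsilon_2.
\]
For large $n$, the integers $3n-2p_1$ and $5p_2$ must therefore coincide. Call their common value $z$.

Because $z$ is divisible by $5$, so is $z^2-5n^2$. Because $z$ and $n$ have the same parity, $z^2-5n^2$ is also divisible by $4$. It is nonzero, since $\sqrt5$ is irrational. Using $z-n\sqrt5=2\varepsilon_1$, we conclude that
\[
20\le|z^2-5n^2|
=2|\varepsilon_1|\big(2\sqrt5\,n+2\varepsilon_1\big)
=4\sqrt5\,n\|n\sigma_1\|+o(1).
\]
By \eqref{eq:first}, the upper limit of the right-hand side is at most $4\tau^2<11$. This is a contradiction.

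The core of $\mathcal E(n)$ is thus empty for all $n$ from some $n_0$ on. The $r$-fold replica of $\mathcal E(n_0)$ is $\mathcal E(rn_0)$. \qed

\section{Proof for Smooth Preferences and Bounded Transfers}\label{app:robust}

\begin{proof}[Proof of Proposition~\ref{prop:robust}]
Let $\eta:=1/100$. We evaluate mechanisms in the perturbed economy under both $\tilde u_i$ and the original utility $u$, which ignores the additional goods. Passing from one to the other changes each gain, and each difference between two interim utilities, by at most $2\eta$.

\paragraph{The Grand Coalition.} Take a mechanism for $N$ that is incentive compatible under $\tilde u$, with gains $\tilde G$. Under $u$, it has $\Delta_i\le2\eta$ for all $i$. Inequality \eqref{eq:dual}, with $\delta=1/2$, bounds its total gain under $u$ by $7/8+3\eta$. Hence
\[
\sum_{i\in N}\tilde G_i\le\frac78+9\eta.
\]
An agent with a negative gain blocks by keeping his endowment, so suppose $\tilde G\ge0$. Label the two agents with the lowest gains $1$ and $2$. Then $\tilde G_1+\tilde G_2\le7/12+6\eta$. For $i\in\{1,2\}$, set
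\[
G_i^*:=\tilde G_i+\frac12\Big(\frac34-\tilde G_1-\tilde G_2\Big)
\ge\tilde G_i+\frac1{12}-3\eta.
\]
These targets are nonnegative and sum to $3/4$.

\paragraph{The Blocking Pair.} Agents $1$ and $2$ keep their additional goods and use the random test of Example~\ref{ex:three}. Let $b:=3/2-4\eta$. If agent $i$'s partner is $k$, give $i$ the cash
\[
m_i(\theta):=6+G_i^*-\frac38-b\,\one_{\{\theta_i=L\}}+b\,\one_{\{\theta_k=L\}}.
\]
These amounts are positive and sum to $12$.

Under $u$, type $L$ prefers the truth by $3/4-b/2=2\eta$, and type $H$ prefers it by $3b/2>2\eta$. The mechanism is therefore incentive compatible under $\tilde u$. By \eqref{eq:gain}, agent $i$'s gain under $u$ is $G_i^*-3/8+b/4=G_i^*-\eta$. His gain under $\tilde u$ is at least
\[
G_i^*-3\eta\ge\tilde G_i+\frac1{12}-6\eta>\tilde G_i.
\]
Thus $\{1,2\}$ blocks $\tilde G$.
\end{proof}

\end{document}
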